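\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CH{\mathrm{CH}}
\newcommand{\Hilb}[1]{{#1}^{[2]}}

\title[Indecomposability of the Fano variety]{The Fano variety of lines on a generic cubic\\ is not stably decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkin and Shinder proposed stable decomposability of the Fano variety of
lines as a necessary condition for rationality of a cubic hypersurface. They
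left open whether this condition ever fails in dimension $d\ge5$. We show
that it fails in every dimension for the generic cubic with a rational
point, taken over the field generated by its coefficients.

The proof rests on two congruences, modulo $3$ and modulo $2$, satisfied by
all self-correspondences of the Fano variety. The first also shows that this
variety is not stably birational to any variety of smaller dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y\subset\P^{d+1}$ be a smooth cubic of dimension $d\ge3$ over a field
$k$ of characteristic zero. The lines on $Y$ form a smooth projective
variety $F(Y)$ of dimension $2d-4$. Galkin and Shinder \cite{GS} call $F(Y)$
\emph{stably decomposable} if it is stably birational to a product
$V_1\times V_2$ or to a Hilbert square $\Hilb{V}$, where $V_1$, $V_2$, $V$
have dimension $d-2$.

The notion comes from their identity
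\[
[\Hilb{Y}]=[\P^d][Y]+\L^2[F(Y)]
\]
in the Grothendieck ring of $k$-varieties. If $\L$ could be cancelled in
this ring, rationality of $Y$ would force $F(Y)$ to be stably decomposable
\cite[Theorem 7.1]{GS}. How restrictive this condition is depends on $d$.

\begin{itemize}
\item For $d=3$ it never holds \cite[Proposition 4.3]{GS}.
\item For $d=4$ it fails for a very general complex cubic
\cite[Corollary 4.10]{GS}.
\item For $d\ge5$ the variety $F(Y)$ is rationally connected, so the
arguments in the first two cases, which use holomorphic forms and minimal
models, are not available. Whether the condition is a restriction at all was
left open in the Introduction of \cite{GS}.
\end{itemize}

\medskip

The rationality problem has changed a great deal since then. Borisov showed
that $\L$ is a zero divisor \cite{Bor}. A very general complex cubic
fourfold is irrational \cite{KKPY}, and the Hodge structure of a rational
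one comes from a $K3$ surface \cite{Gue}. A very general cubic threefold is
not stably rational \cite{EGS}, although stably rational smooth cubics exist
in every dimension $d\ge3$ \cite{TZ}. Very general hypersurfaces of degree
at least four are stably irrational in all positive dimensions
\cite{Hot,BBPZ}. None of these results decides the question about $F(Y)$ for
$d\ge5$, and we do not know of an earlier example in that range.

\medskip

In this paper we give an example in each dimension. Fix a field $k_0$ of
characteristic zero, for instance $\C$, and a point $o\in\P^{d+1}(k_0)$. Let
$B$ be the affine space of cubic forms vanishing at $o$, and put $k=k_0(B)$.
The generic point of $B$ defines a smooth cubic $Y/k$, which we call the
\emph{generic pointed cubic}. It has a rational point, so it is unirational
over $k$ \cite{Kol}.

\begin{theorem}\label{main}
For every $d\ge3$, the Fano variety of lines on the generic pointed cubic
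$d$-fold is not stably decomposable over $k$.
\end{theorem}

Hilbert squares are excluded by a stronger statement. In the terminology of
\cite{Kar} it implies that $F(Y)$ is $3$-incompressible.

\begin{theorem}\label{main3}
Let $Y$ be as above and let $k'/k$ be a finite extension of degree prime to
$3$. For every cycle of dimension $2d-4$ on $(F(Y)\times F(Y))_{k'}$, the
degrees over the two factors are congruent modulo $3$.

If $V/k'$ is a smooth projective variety with $\dim V<2d-4$, then
$F(Y)_{k'}$ is stably birational neither to $V$ nor to $\Hilb{V}$.
\end{theorem}

These results have two limitations. First, the field $k$ is not
algebraically closed. This is allowed in \cite{GS}, but we do not decide
whether $F(Y)$ is stably decomposable for a very general \emph{complex}
cubic of dimension $d\ge5$. Second, we obtain no new irrational cubics.
Stable irrationality of generic cubics over their fields of coefficients is
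known from the work of Chatzistamatiou and Levine \cite{CL}. The main open
problem in the subject, stable irrationality of very general complex cubics
of dimension at least four, is not settled here.

\medskip

Our method is to list all self-correspondences of $F(Y)$ over $k$. Each is
an integer multiple $\nu$ of the diagonal plus a combination of degenerate
cycles, and $\nu$ can be read off from the middle cohomology of $F(Y)$. On
the other hand, $\nu$ is congruent modulo $3$ to the multiplicity of the
correspondence. If $\nu=0$, the correspondence is also nilpotent modulo $2$
on zero-cycles of degree zero. A Hilbert square would violate the first
property, and a product the second.

The list is obtained by stratifying the universal family into vector
bundles. This technique is due to Voisin \cite{V13}. Fu, Laterveer and Vial
\cite{FLV} applied it to $F(Y)\times F(Y)$ with rational coefficients. We
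need it over $\Z$ and with a marked point. The specialization argument in
Lemma \ref{two-points} follows the idea of \cite{CL}.

\medskip

Section \ref{sec-cycles} collects the general facts on cycles that we use,
and Section \ref{sec-fano} applies them to the cylinder map of the generic
cubic. In Section \ref{sec-corr} we describe the self-correspondences of the
Fano variety. Section \ref{sec-indec} contains the proofs of the two
theorems.

\section{Cycles and correspondences}\label{sec-cycles}

Our reference for intersection theory is \cite{Ful}. Chow groups have
integer coefficients. Cohomology and homology are taken with coefficients in
$\Q_l$, after extension to an algebraic closure.

\subsection{Generalities}

Let $X$, $X'$ be smooth, projective and geometrically connected over a
field. A \emph{correspondence} $\alpha\colon X\rightsquigarrow X'$ is an
element of $\CH_{\dim X}(X\times X')$. It induces maps
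\[
\alpha_*\colon\CH_i(X_K)\to\CH_i(X'_K),\qquad
\alpha_*\colon H_j(X)\to H_j(X'),
\]
where $K$ is any extension of the ground field. Its \emph{multiplicity}
$\mu(\alpha)$ is its degree over $X$. For a zero-cycle $z$ we have
$\deg\alpha_*z=\mu(\alpha)\deg z$, so multiplicities multiply under
composition. The closure of the graph of a rational map has multiplicity
one.

We write $A_0(X_K)\subset\CH_0(X_K)$ for the subgroup of classes of degree
zero. For a hypersurface $X$ we define $A_1(X_K)\subset\CH_1(X_K)$ in the
same way.

Suppose that $X$ and $X'$ are stably birational. Then there are
correspondences $X\rightsquigarrow X'$ and $X'\rightsquigarrow X$ of
multiplicity one which induce mutually inverse isomorphisms on $\CH_0$ over
every extension $K$. This follows from \cite[Example 16.1.11]{Ful} and the
projective bundle formula.

\subsection{Generic fibers}

\begin{lemma}\label{generic}
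Let $B$ be a finite-dimensional vector space over $k_0$, viewed as an affine
space, and let $k=k_0(B)$. Let $S$ be a smooth $k_0$-variety and
$E\subset S\times B$ a vector subbundle of corank $r$. Denote by $E_\eta$
the generic fiber of $E\to B$. Then $E_\eta$ is empty or smooth over $k$ of
dimension $\dim S-r$, and the pull-back $\CH^*(S)\to\CH^*(E_\eta)$ is
surjective.
\end{lemma}

\begin{proof}
The first claim is generic smoothness. The map $\CH^*(S)\to\CH^*(E)$ is
surjective by homotopy invariance. The map $\CH^*(E)\to\CH^*(E_\eta)$ is
surjective because subvarieties of $E_\eta$ extend to $E$ by closure.
\end{proof}

\begin{lemma}\label{two-points}
Let $\kappa$ be a field of characteristic zero, let $n\ge1$, and let
$x_1,x_2\in\P^{n+1}(\kappa)$ be distinct points. Let $E$ be a
finite-dimensional $\kappa$-vector space with a linear surjection onto the
space of cubic forms vanishing at $x_1$ and $x_2$. If $X/\kappa(E)$ is the
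cubic defined by the generic point of $E$, then
\[
[x_1]-[x_2]\notin2\,\CH_0(X).
\]
\end{lemma}

\begin{proof}
Choose coordinates $y_0,\dots,y_{n+1}$ with $x_1=(1:0:\dots:0)$ and
$y_0(x_2)=0$. Over $\kappa'=\kappa(t_1,\dots,t_{n+1})$ the form
\[
Q=t_1y_1^2+\dots+t_{n+1}y_{n+1}^2
\]
in the variables $y_1,\dots,y_{n+1}$ is anisotropic. The cubic
$X_0=\{y_0Q=0\}$ is the union of the hyperplane $H=\{y_0=0\}$, which
contains $x_2$, and a quadric cone $R$ with vertex $x_1$. By Springer's
theorem \cite{Spr}, every closed point of $H\cap R$ has even degree.

For a zero-cycle $z$ on $X_0$, let $\lambda(z)\in\Z/2$ be the parity of the
degree of the part of $z$ outside $H$. We claim that $\lambda$ vanishes on
the divisor of a rational function on any integral curve in $X_0$. This is
clear for a curve in $H$. For a curve in $R$, the divisor has total degree
zero and its part on $H$ has even degree. So $\lambda$ is defined on
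$\CH_0(X_0)$. Since $\lambda([x_1]-[x_2])=1$, the class $[x_1]-[x_2]$ is not
divisible by $2$ in $\CH_0(X_0)$.

Choose a $\kappa'$-point of $E$ over $y_0Q$, and specialize the coordinates
of $E$ to this point one at a time. By \cite[\S20.3]{Ful} we get a
homomorphism
\[
\CH_0(X)\to\CH_0(X_{\kappa'(E)})\to\CH_0(X_0).
\]
It preserves the classes of the constant sections $x_1$ and $x_2$, which
proves the lemma.
\end{proof}

\section{The Fano variety of the generic cubic}\label{sec-fano}

From now on $Y/k$ is the generic pointed cubic of dimension $d\ge3$. We put
$F=F(Y)$ and $m=d-2$.

\subsection{Notation and basic properties}

Let $G=Gr(2,d+2)$, with tautological subbundle $U$. The variety $F$ is the
zero scheme of a regular section of $Sym^3U^*$. It is smooth and
geometrically connected of dimension $2m$ \cite{AK}. With $g=c_1(U^*)$ and
$c=c_2(U^*)$, its class in $G$ is
\begin{equation}\label{classF}
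[F]=c_4(Sym^3U^*)=9c\,(2g^2+c).
\end{equation}
In particular, a zero-cycle on $F$ which is restricted from $G$ has degree
divisible by $9$. The zero-cycle $c^m|_F$ counts the lines on a cubic
surface section, so it has degree $27$.

The lines through $o$ form a subvariety $\Sigma\simeq\P^d$ of $G$, with
hyperplane class $g$. Put $C=F\cap\Sigma$. This scheme is cut out in
$\Sigma$ by equations of degrees $1$, $2$, $3$. By Lemma \ref{generic} it is
smooth of dimension $m-1$, so its degree is $6$.

\begin{definition}[{\cite[Definition 4.2]{GS}}]
The variety $F$ is \emph{stably decomposable} if it is stably birational
over $k$ to $V_1\times V_2$ or to $\Hilb{V}$, for some varieties $V_1$,
$V_2$, $V$ of dimension $m$.
\end{definition}

We may take these varieties to be smooth and projective. They are
geometrically connected because $F$ is.

The primitive middle Betti number of $Y$ is
\[
b=\frac{2^{d+2}+2(-1)^d}{3},
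\]
so $b\ge10$ and $b\ge d$. By \cite[Theorem 6.1]{GS}, the space $H^{2m}(F)$
contains the graded symmetric square of $H^d(Y)^{prim}$, up to a Tate twist.
Put $w=b+d/2$. Then
\begin{equation}\label{betti}
\dim H^{2m}(F)\ \ge\ \frac{b(b-1)}2\ >\ 2w.
\end{equation}

\subsection{The cylinder map}

Let $p\colon P\to F$ be the universal line, $q\colon P\to Y$ the evaluation
map, and $h$ the hyperplane class of $Y$. For an extension $K/k$ and
$a\in\{0,1\}$ we consider
\[
\begin{aligned}
\varphi&\colon\CH_0(F_K)\to\CH_1(Y_K),&\varphi(z)&=q_*p^*z,\\
\psi_a&\colon\CH_1(Y_K)\to\CH_0(F_K),&\psi_a(u)&=g^{m-a}\cdot p_*q^*(h^a\cdot u).
\end{aligned}
\]
The map $\varphi$ preserves degrees.

\begin{lemma}\label{psi3}
There are integers $s_0$, $s_1$ such that $\deg\psi_a(u)=3s_a\deg u$ for all
$K$ and all $u\in\CH_1(Y_K)$.
\end{lemma}

\begin{proof}
As $d\ge3$, the space $H^{2d-2}(Y)$ is one-dimensional. So $u$ has
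cohomology class $\frac13\deg(u)\,h^{d-1}$. The classes $p_*q^*h^j$ are
restricted from $G$, hence so is the zero-cycle $\psi_a(h^{d-1})$. By
(\ref{classF}) its degree equals $9s_a$ for some $s_a\in\Z$.
\end{proof}

\begin{lemma}\label{corrY}
For every correspondence $\Gamma\colon Y\rightsquigarrow Y$ over $k$ there
is an integer $n$ such that, for all $K/k$, the map $\Gamma_*$ is
multiplication by $n$ on both $A_0(Y_K)$ and $A_1(Y_K)$.
\end{lemma}

\begin{proof}
Three distinct points impose independent conditions on cubic forms. We may
therefore apply Lemma \ref{generic} to the open set of pairs
$(x,x')\in\P^{d+1}\times\P^{d+1}$ with $x$, $x'$, $o$ distinct. The
complement of this set in $Y\times Y$ is the union of the $d$-dimensional
varieties $\Delta_Y$, $o\times Y$ and $Y\times o$. By the localization
sequence,
\[
\Gamma=n\,\Delta_Y+n'\,[o\times Y]+n''\,[Y\times o]
+\sum_i n_i\,h^i\times h^{d-i}
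\]
with integer coefficients. All terms but the first act as zero on $A_0(Y_K)$
and on $A_1(Y_K)$.
\end{proof}

\begin{corollary}\label{psi2}
For $a\in\{0,1\}$, the composition $\varphi\circ\psi_a$ acts on $A_1(Y_K)$
as multiplication by an even integer.
\end{corollary}

\begin{proof}
The operation
\[
u\mapsto q_*p^*\bigl(g^{m-a}\cdot p_*q^*(h^a\cdot u)\bigr)
\]
is defined on cycles of any dimension, and is induced by a correspondence
$Y\rightsquigarrow Y$. It kills zero-cycles, since for them the class in
parentheses has dimension $-1$. So the integer $n$ given by Lemma
\ref{corrY} annihilates $A_0(Y_L)$ for every extension $L/k$.

Take $L=k(Y)$. Then $L=\kappa(E)$, where $\kappa=k_0(\P^{d+1})$ and $E$ is
the space of cubic forms vanishing at $o$ and at the generic point
$x\in\P^{d+1}(\kappa)$. By Lemma \ref{two-points}, the class $[x]-[o]$ is
not divisible by $2$. It cannot be killed by an odd integer, so $n$ is even.
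\end{proof}

\begin{proposition}\label{two-lines}
Let $K=k(F\times F)$, and let $\ell_1,\ell_2\in F(K)$ be given by the two
projections. Then $[\ell_1]-[\ell_2]\notin2\,\CH_0(F_K)$.
\end{proposition}

\begin{proof}
We have $K=\kappa(E)$, where $\kappa=k_0(G\times G)$ and $E$ is the space of
cubic forms vanishing at $o$ and on the generic pair of lines $\ell_1$,
$\ell_2$. These lines are disjoint and miss $o$. Choose a hyperplane
$\Pi=\{t=0\}$ over $k_0$ with $o\notin\Pi$, and put $x_i=\ell_i\cap\Pi$.

We claim that restriction to $\Pi$ maps $E$ onto the space of cubic forms on
$\Pi$ vanishing at $x_1$ and $x_2$. Extend such a form to a cubic form $f$
on $\P^{d+1}$. Then $f|_{\ell_i}$ is divisible by $t$. A quadratic form can
be prescribed arbitrarily on $\ell_1\sqcup\ell_2$. Its value at $o$ can be
prescribed as well, because the ideal of two disjoint lines is generated in
degree at most two. So there is a quadratic form $Q$ with $f-tQ\in E$, which
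proves the claim.

Now compose $\varphi$ with intersection by $\Pi$. The resulting homomorphism
\[
\CH_0(F_K)\to\CH_1(Y_K)\to\CH_0\bigl((Y\cap\Pi)_K\bigr)
\]
sends $[\ell_1]-[\ell_2]$ to $[x_1]-[x_2]$. By Lemma \ref{two-points} the
latter class is not divisible by $2$.
\end{proof}

\section{Self-correspondences of the Fano variety}\label{sec-corr}

\subsection{Generators over $\Z$}

Let $g_1$, $g_2$ be the pull-backs of $g$ to $F\times F$, and let
$\delta\colon Y\to Y\times Y$ be the diagonal embedding. For $a\ge0$ put
\[
\Theta_a=(p\times p)_*(q\times q)^*\delta_*(h^a)\ \in\ \CH^{m+a}(F\times F).
\]
On cycles and on cohomology this class acts by
\begin{equation}\label{theta}
(\Theta_a)_*\,z=p_*q^*(h^a\cdot q_*p^*z).
\end{equation}

\begin{proposition}\label{generators}
The group $\CH_{2m}(F\times F)$ is generated by the diagonal $\Delta_F$ and
by classes of the following kinds:
\begin{enumerate}
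\item $\alpha\times\beta$, with $\alpha$ and $\beta$ restricted from $G$;
\item $g_1^i\,g_2^j\,\Theta_a$, with $i+j+a=m$;
\item $\alpha\times(g^j\cdot[C])$, with $\alpha$ restricted from $G$;
\item classes supported on $C\times F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the pairs $(\ell,\ell')\in G\times G$ with $\ell\ne\ell'$ and
$o\notin\ell$. We divide them into four smooth locally closed subvarieties
$S_1,\dots,S_4$, as in the table below. In each case $r$ denotes the
codimension in $B$ of the space of forms vanishing on $\ell\cup\ell'$.
\[
\begin{array}{c|l|c|c|c}
 & \text{conditions} & \dim S_e & r & \dim S_e-r\\ \hline
S_1 & \ell\cap\ell'=\emptyset,\ \ o\notin\ell' & 4d & 8 & 4m\\
S_2 & \ell\cap\ell'\ne\emptyset,\ \ o\notin\ell' & 3d+1 & 7 & 3m\\
S_3 & \ell\cap\ell'=\emptyset,\ \ o\in\ell' & 3d & 7 & 3m-1\\
S_4 & \ell\cap\ell'\ne\emptyset,\ \ o\in\ell' & 2d+1 & 6 & 2m-1
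\end{array}
\]
Indeed, two disjoint lines impose $8$ conditions on cubic forms, and two
distinct incident lines impose $7$. In both cases the ideal of
$\ell\cup\ell'$ is generated in degree at most two. So vanishing at $o$ is
an independent condition when $o\notin\ell\cup\ell'$. When $o\in\ell'$ it is
already among the conditions imposed by the lines.

Since $r$ is constant on each $S_e$, Lemma \ref{generic} applies to
\[
Z_e=(F\times F)\cap(S_e)_k .
\]
Put $Z_5=\Delta_F\cup(C\times F)$. The sets $T_e=Z_e\cup\dots\cup Z_5$ are
closed, and $T_1=F\times F$. The group $\CH_{2m}(Z_5)$ is generated by
$\Delta_F$ and by classes of kind (4). By the localization sequences, it is
enough to find, for each $e\le4$, classes on $T_e$ whose restrictions
generate $\CH_{2m}(Z_e)$.

The variety $S_1$ is open in $G\times G$, whose Chow group is generated by
exterior products. This gives the classes (1). Likewise $S_3$ is open in
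$G\times\Sigma$, which gives the classes (3). The stratum $Z_4$ has
dimension less than $2m$ and contributes nothing.

It remains to treat $S_2$. It is isomorphic to an open subset of the variety
of triples $(x,\ell,\ell')$ with $x\in\ell\cap\ell'$. This variety is the
fiber square of a $\P^d$-bundle over $\P^{d+1}$, so its Chow ring is
generated by $g_1$, $g_2$ and the hyperplane class $h$ of the point $x$.
Hence $\CH_{2m}(Z_2)$ is generated by the monomials $g_1^ig_2^jh^a$ with
$i+j+a=m$.

The refined pull-back of $\delta_*(h^a)$ under $q\times q$ is a class on
$P\times_YP$. Its push-forward is a class on $T_2$ which represents
$\Theta_a$. Over $Z_2$, the scheme $P\times_YP$ is isomorphic to $Z_2$,
which is smooth of the expected dimension $2(2m+1)-d=3m$. Therefore this
representative of $\Theta_a$ restricts to $h^a$ on $Z_2$. So the classes (2)
restrict to generators of $\CH_{2m}(Z_2)$.
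\end{proof}

\subsection{The coefficient of the diagonal}

We identify $H_{2m}(F)$ with $H^{2m}(F)$ by Poincar\'e duality, and we write
$\gamma^t$ for the transpose of a cycle $\gamma$ on $F\times F$.

\begin{theorem}\label{structure}
Let $\gamma\colon F\rightsquigarrow F$ be a correspondence over $k$. There
is a unique integer $\nu=\nu(\gamma)$ such that $\gamma_*-\nu$ has rank at
most $w$ on $H^{2m}(F)$. It has the following properties.
\begin{itemize}
\item[(a)] $\nu(\gamma^t)=\nu(\gamma)$.
\item[(b)] $\mu(\gamma)\equiv\nu(\gamma)\pmod 3$.
\item[(c)] If $\nu(\gamma)=0$, then
$\gamma_*\gamma_*A_0(F_K)\subset2A_0(F_K)$ for every $K/k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{generators} we can write $\gamma=\nu\Delta_F+\gamma'$,
where $\nu\in\Z$ and $\gamma'$ is a combination of classes of kinds
(1)--(4).

We first consider the action on $H^{2m}(F)$. Let $W\subset H^{2m}(F)$ be
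spanned by the image of $H^{2m}(G)$ and by the classes of degree $2m$ of the
form $g^j\cdot p_*q^*u$, with $u\in H^*(Y)$. If $u$ is a power of $h$, such
a class comes from $G$. If $u$ is primitive of degree $d$, at most one value
of $j$ is possible. Since $\dim H^{2m}(G)=\lfloor m/2\rfloor+1\le d/2$, we
get $\dim W\le w$.

Classes of kind (1) map $H^{2m}(F)$ into $W$, and by (\ref{theta}) so do
classes of kind (2). The actions of classes of kinds (3) and (4) factor
through $H_{2m}(C)$ and $H^{2m}(C)$ respectively. These groups vanish, as
$\dim C=m-1$. So $\gamma'_*=\gamma_*-\nu$ has rank at most $w$.

If a second integer had the same property, a non-zero scalar would have rank
at most $2w$ on $H^{2m}(F)$, contrary to (\ref{betti}). This proves
uniqueness. Property (a) follows, because $\gamma^t$ acts by the adjoint of
$\gamma_*$.

Next we consider the action on a class $z\in\CH_0(F_K)$.

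A class of kind (1) or (3) acts as zero unless $\alpha$ has codimension
zero. In that case it sends $z$ to $\deg(z)$ times a fixed zero-cycle. The
degree of this zero-cycle is divisible by $9$ for kind (1), and by $6$ for
kind (3).

A class of kind (4) acts as zero, because the pull-back of a zero-cycle to
the smooth proper subvariety $C\subsetneq F$ vanishes.

A class of kind (2) acts as zero if $i>0$, because $g\cdot z=0$. It also
acts as zero if $a\ge2$, because $h^a\cdot\varphi(z)=0$. In the remaining
cases it acts as $\psi_a\circ\varphi$, by (\ref{theta}).

Altogether, there are a zero-cycle $z_0$ of degree divisible by $3$ and an
integer combination $\psi$ of $\psi_0$ and $\psi_1$ such that
\begin{equation}\label{action}
\gamma_*z=\nu z+\deg(z)\,z_0+\psi(\varphi(z)).
\end{equation}
Take for $z$ a rational point over some extension $K$, and compare degrees
using Lemma \ref{psi3}. This gives (b).

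Suppose finally that $\nu=0$. By (\ref{action}), $\gamma_*=\psi\circ\varphi$
on $A_0(F_K)$. By Corollary \ref{psi2}, $\varphi\circ\psi$ acts on
$A_1(Y_K)$ as an even integer $n$. Hence on $A_0(F_K)$ we have
\[
\gamma_*\gamma_*=\psi\circ(\varphi\circ\psi)\circ\varphi=n\,\gamma_*,
\]
which gives (c).
\end{proof}

\subsection{An immediate application}

\begin{corollary}\label{selfmaps}
Every rational map $F\dashrightarrow F$ over $k$ is dominant, and its degree
is congruent to $1$ modulo $3$.
\end{corollary}

\begin{proof}
Let $\gamma$ be the closure of the graph, so that $\mu(\gamma)=1$. The
number $\mu(\gamma^t)$ is the degree of the map if the map is dominant, and
zero otherwise. Now apply parts (a) and (b) of Theorem \ref{structure}.
\end{proof}

\begin{example}
For $d=4$, a general line on $Y$ lies in a unique plane tangent to $Y$ along
it. Taking the residual line defines Voisin's rational self-map of $F$. Its
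degree is $16$ \cite{V04}, in agreement with Corollary \ref{selfmaps}.
\end{example}

\section{Indecomposability}\label{sec-indec}

\subsection{Hilbert squares}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\gamma\colon F_{k'}\rightsquigarrow F_{k'}$ be a correspondence. Pushing
it forward to $F\times F$ multiplies both $\mu(\gamma)$ and $\mu(\gamma^t)$
by $[k':k]$, which is prime to $3$. So parts (a) and (b) of Theorem
\ref{structure} give
\begin{equation}\label{cong}
\mu(\gamma)\equiv\mu(\gamma^t)\pmod3 .
\end{equation}

Now let $\dim V<2m$, and suppose that $F_{k'}$ is stably birational to $V$
or to $\Hilb{V}$. In the second case, the universal subscheme is a
correspondence $\Hilb{V}\rightsquigarrow V$ of multiplicity $2$. A tangent
direction at the generic point of $V$ gives a rational map
$V\dashrightarrow\Hilb{V}$. Thus in both cases there are correspondences
\[
\alpha\colon F_{k'}\rightsquigarrow V,\qquad
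\beta\colon V\rightsquigarrow F_{k'}
\]
with $\mu(\alpha)\in\{1,2\}$ and $\mu(\beta)=1$.

The cycle $\beta$ has dimension less than $2m$, so it is supported on
$V\times Z$ for a closed subset $Z\subsetneq F_{k'}$. Then
$\gamma=\beta\circ\alpha$ is represented by a cycle on $F_{k'}\times Z$, and
$\mu(\gamma^t)=0$. But $\mu(\gamma)\in\{1,2\}$, which contradicts
(\ref{cong}).
\end{proof}

\subsection{Products}

\begin{theorem}\label{products}
The variety $F$ is not stably birational over $k$ to a product
$V_1\times V_2$ of smooth projective varieties of dimension at most $m$.
\end{theorem}

\begin{proof}
Suppose that it is. Choose correspondences
\[
\alpha\colon F\rightsquigarrow V_1\times V_2,\qquad
\beta\colon V_1\times V_2\rightsquigarrow F
\]
inducing mutually inverse isomorphisms on $\CH_0$ over all extensions, and
use them to identify these groups. Since $F$ has a zero-cycle of degree
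$27$, each $V_i$ has a zero-cycle $v_i$ of degree $27$.

Let $\pi\colon V_1\times V_2\to V_1$ be the projection. Let
$\iota\colon V_1\rightsquigarrow V_1\times V_2$ be the correspondence
$\Delta_{V_1}\times v_2$, which acts by $y\mapsto y\times v_2$. Put
\[
\gamma=\beta\circ\iota\circ\pi\circ\alpha\colon F\rightsquigarrow F .
\]
The action of $\gamma$ on $H_{2m}(F)$ factors through $H_{2m}(V_1)$, which
has dimension at most one. So $\nu(\gamma)=0$, by the uniqueness in Theorem
\ref{structure}.

Let $L/k$ be any extension, let $y\in A_0((V_1)_L)$, and put
$z=y\times v_2$. Then $\gamma_*z=27z$. By Theorem \ref{structure}(c), the
class $27^2z$ is divisible by $2$. Applying $\pi_*$, we see that $27^3y$ is
divisible by $2$ in $\CH_0((V_1)_L)$, and hence so is $y$. Taking
$y=27[x]-v_1$ we obtain
\[
[x]\equiv v_1\pmod 2\qquad\text{for every } x\in V_1(L).
\]
By symmetry the same holds for $V_2$.

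Let $K/k$ be an extension, and consider a closed point of
$(V_1\times V_2)_K$ with residue field $L$. Its class is the push-forward of
$[x_1]\times[x_2]$ for some $x_i\in V_i(L)$. So it is congruent to
$[L:K]\cdot(v_1\times v_2)$ modulo $2$. It follows that every zero-cycle $z$
on $(V_1\times V_2)_K$ satisfies
\[
z\equiv\deg(z)\cdot(v_1\times v_2)\pmod2 .
\]
Thus $A_0(F_K)\subset2\,\CH_0(F_K)$ for all $K$. This contradicts
Proposition \ref{two-lines}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $m<2m$, Hilbert squares are excluded by Theorem \ref{main3} with
$k'=k$. Products are excluded by Theorem \ref{products}.
\end{proof}

\begin{remark}
Genericity is essential. The variety of lines on a general one-nodal cubic
is birational to the Hilbert square of the $(d-2)$-fold of lines through the
node \cite[Example 5.8]{GS}. So the conclusion of Theorem \ref{main} already
fails along the discriminant divisor. Over an algebraically closed field,
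the correspondence $F\times\{\ell\}$ violates (\ref{cong}), and a different
argument would be needed there.
\end{remark}

\end{document}
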